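\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\Var}{\operatorname{Var}}

\title{An energy estimate for metastable Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Beltr\'an and Landim proved that if a reversible Markov chain
  relaxes inside each well much faster than it moves among the wells,
  then the label of the current well is asymptotically Markovian. We
  give a short proof of their theorem. The generator of the reduced
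  chain is a projection of the Yosida approximation of the generator
  of the trace process, and one differential inequality compares the
  corresponding semigroups. The error bound is explicit and does not
  grow with time or with the number of wells.
\end{abstract}

\maketitle

\section{Introduction}

The pathwise approach to metastability of Cassandro, Galves, Olivieri
and Vares \cite{cgov} studies the trajectories along which a Markov
chain leaves a well. The potential theoretic approach of Bovier,
Eckhoff, Gayrard and Klein \cite{begk} obtains sharp asymptotics for
the exit times from capacities. Beltr\'an and Landim \cite{bl10}
formulated metastability as a limit theorem: once the excursions
outside the wells are erased, the label of the current well, called
the order process, converges to a finite-state Markov chain.

The criteria of \cite{bl10} apply to chains which hit any given state
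of a well before moving to another well. In \cite{bl}, Beltr\'an and
Landim showed that a bound on the spectral gaps inside the wells can
take the place of this property. The limit rates are then expressed
through an enlarged process due to Bianchi and Gaudilli\`ere
\cite{bg}. Their proof builds martingales from the equilibrium
potentials of the enlarged process and estimates these potentials by
capacities. It then applies a replacement lemma, which rests on a
maximal inequality in $\mathcal H_{-1}$, and ends by identifying
limit points. See also \cite[Section 9]{l}.

Landim, Marcondes and Seo \cite{lms1, lms2} later developed an
approach through resolvent equations, which also covers non-reversible
chains. There one shows that the solutions of these equations are
almost constant on the wells, identifies the constants, and passes to
the limit in a martingale problem. The version for initial laws with
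an $L^2$ density \cite[Section 2]{lms1} assumes an exit time estimate
that is uniform in the starting point, which the main theorem of
\cite{bl} does not require.

Another line of work estimates the error made by projecting a dynamics
on the functions of a coarse variable. Sarich, No\'e and Sch\"utte
\cite{sns} project the transition operator at a fixed lag. Legoll and
Leli\`evre \cite{ll}, and Hilder and Sharma \cite{hs} for Markov
chains, project the generator. They control the error by the
dissipation of entropy and by logarithmic Sobolev inequalities on the
level sets, with constants that also depend on the coupling between
the level sets.

We prove here the main theorem of \cite{bl}, Theorem \ref{t1} below,
by an $L^2$ dissipation argument of this last type. The new step is to
apply it to the Yosida approximation \cite{y} of the generator instead
of the generator itself. The projection of this bounded operator has
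exactly the jump rates which appear in the theorem, and the coupling
term is controlled by the spectral gaps of the wells alone. The proof
uses Schwarz inequality, the spectral theorem and the Markov property.
It needs no martingale, capacity, replacement lemma or compactness
argument, and it gives a bound for each fixed chain, Proposition
\ref{p1}.

Three elementary ingredients come from \cite{bl} and are proved again
below: the comparison of Dirichlet forms \eqref{poincare}, the
identity in \eqref{split}, which appears there for indicators of wells
as a formula for a capacity, and the use of Schwarz inequality against
the initial density. The passage from semigroups to finite-dimensional
distributions is classical \cite[Chapter 4]{ek}.

The results are stated in Section \ref{sec2}, and the whole proof of
the main theorem is in Section \ref{sec3}. The end of that section and
Section \ref{sec4} derive its consequences for chains which mix inside
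the wells. There a hypothesis of \cite{bl} needs a correction, as the
example of Section \ref{sec5} shows. All references to \cite{bl} are
to the arXiv version.

\section{Notation and results}
\label{sec2}

For each $N\ge 1$, let $\eta(t)$ be an irreducible continuous-time
Markov chain on a countable set $E_N$, with jump rates
$R_N(\eta,\xi)$, reversible for a probability measure $\pi$. As in
\cite{bl}, we suppose that
$\sum_{\eta\neq\xi}\pi(\eta)R_N(\eta,\xi)<\infty$. The index $N$ is
often dropped, and $a_N\ll b_N$ means that $a_N/b_N\to0$.

The wells are disjoint non-empty sets $\ms E^x\subset E_N$, indexed by
$x\in S=\{1,\dots,\kappa\}$, $\kappa\ge2$. Let $\ms E$ be their union,
$\breve{\ms E}^x=\ms E\setminus\ms E^x$ and
$\Delta=E_N\setminus\ms E$. We write $\pi_{\ms E}$ and $\pi_x$ for
$\pi$ conditioned on $\ms E$ and on $\ms E^x$, $\mb 1_x$ for the
indicator of $\ms E^x$, and $H_{\ms A}$ for the hitting time of a set
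$\ms A$.

\smallskip\noindent{\bf A. Trace process.} Erasing the time spent in
$\Delta$ gives a Markov chain $\eta^{\ms E}(t)$ on $\ms E$ which is
reversible for $\pi_{\ms E}$ \cite[Section 6.1]{bl10}. Its rate
$R^{\ms E}(\eta,\xi)$ is the sum of $R_N(\eta,\xi)$ and of the rate of
the excursions through $\Delta$ leading from $\eta$ to $\xi$. In
particular, $R^{\ms E}(\eta,\xi)\ge R_N(\eta,\xi)$ for $\eta\neq\xi$.
Let $\bb P_\nu$ and $\bb E_\nu$ be the law and the expectation of the
trace process with initial distribution $\nu$. The \emph{order
process} is defined by $X^N_t=x$ if $\eta^{\ms E}(t)\in\ms E^x$.

\smallskip\noindent{\bf B. Reflected process.} The chain $\eta(t)$
reflected at $\ms E^x$ has state space $\ms E^x$ and rates $R_N$. Its
spectral gap is the largest constant $\mf g_x\le\infty$ such that
\begin{equation}
\label{gap}
\Var_{\pi_x}(f)\;\le\;\frac 1{2\,\mf g_x}\sum_{\eta\neq\xi\in\ms E^x}
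\pi_x(\eta)\,R_N(\eta,\xi)\,[f(\xi)-f(\eta)]^2\;,
\quad f\in L^2(\pi_x)\;,
\end{equation}
and is $0$ if there is no such positive constant. Put
$\mf g_{\mb r}=\min_{x\in S}\mf g_x$.

\smallskip\noindent{\bf C. Enlarged process.} Fix $\gamma=\gamma_N>0$.
The enlarged process lives on the union of $\ms E$ and a copy
$\ms E^\star$ of $\ms E$. It performs the jumps of the trace process
in $\ms E$, and jumps between each state and its copy at rate
$\gamma$. For $x\neq y$, the mean rate $r_N(x,y)$ of \cite{bl} is
$\gamma$ times the probability that this process, started from
$\pi_x$, first enters $\ms E^\star$ in the copy of $\ms E^y$. Until
that moment it is the trace process run for an independent exponential
time of rate $\gamma$. Thus
\begin{equation}
\label{rates}
r_N(x,y)\;=\;\gamma\int_0^\infty \gamma\, e^{-\gamma t}\,
\bb P_{\pi_x}[X^N_t=y]\,dt\;,\quad x\neq y\;.
\end{equation}
Let $\mf L_N$ be the generator of the chain on $S$ with these rates,
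and $p^N_t(x,y)$ its transition probabilities.

\smallskip\noindent{\bf D. $L^2$ theory.} Set
$\ms M_x=\min\{\pi_{\ms E}(\ms E^x),\,1-\pi_{\ms E}(\ms E^x)\}$. The
following is \cite[Theorem 2.2]{bl}.

\begin{theorem}
\label{t1}
Assume that, for some sequence $\theta_N>0$ and some numbers
$r(x,y)\ge0$,
\begin{equation}
\label{L1}
\tag{\bf L1}
\theta_N^{-1}\;\ll\;\gamma_N\;\ll\;\mf g_{\mb r}\;,\qquad
\lim_{N\to\infty}\theta_N\,r_N(x,y)\;=\;r(x,y)\;,\quad x\neq y\;.
\end{equation}
Let $x_0\in S$, and let $\nu_N$ be probability measures on
$\ms E^{x_0}$ which satisfy
\begin{equation}
\label{L2G}
\tag{\bf L2G}
E_{\pi_{\ms E}}\Big[\Big(\frac{d\nu_N}{d\pi_{\ms E}}\Big)^2\Big]
\;\le\;\frac{C_0}{\max_{x\in S}\ms M_x}
\end{equation}
with $C_0$ independent of $N$. Then, under $\bb P_{\nu_N}$, the
process $(X^N_{t\theta_N})_{t\ge0}$ converges in finite-dimensional
distributions to the Markov chain on $S$ with rates $r(x,y)$ and
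initial state $x_0$.
\end{theorem}

In \cite{bl}, the range $\theta_N^{-1}\ll\gamma_N\ll\mf g_{\mb r}$ of
the parameter defining $r_N$ is fixed in Section 3, before the proof.
We have moved it into the statement. Some restriction is necessary:
since $r_N\le\gamma_N$, the choice $\gamma_N\ll\theta_N^{-1}$ would
give $r=0$ for every dynamics.

The theorem follows from an estimate in which $N$ is fixed and nothing
is assumed about the rates $r_N$.

\begin{proposition}
\label{p1}
Suppose that $\gamma\le\mf g_{\mb r}$, and let $\nu_N$ be a
probability measure on $\ms E^{x_0}$ satisfying \eqref{L2G}. For all
$0=t_0<t_1<\dots<t_k$ and $x_1,\dots,x_k\in S$, with
$s_i=t_i-t_{i-1}$,
\begin{equation*}
\Big|\,\bb P_{\nu_N}\big[X^N_{t_i}=x_i\,,\,1\le i\le k\big]
-\prod_{i=1}^k p^N_{s_i}(x_{i-1},x_i)\,\Big|
\;\le\;\sqrt{C_0}\,\sum_{i=1}^k
\Big\{\sqrt{\frac{\gamma}{2\,\mf g_{\mb r}}}+\frac1{\gamma s_i}\Big\}\;.
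\end{equation*}
\end{proposition}

\smallskip\noindent{\bf E. Mixing theory.} A mixing hypothesis can
replace the bound on the initial density. Consider the \emph{trace}
process reflected at $\ms E^x$, that is, the chain on $\ms E^x$ with
rates $R^{\ms E}$. Let $d_x(t)$ be the supremum, over initial states,
of the total variation distance between its law at time $t$ and
$\pi_x$, and let $T^{\rm mix}_x=\inf\{t:d_x(t)\le1/4\}$.

\begin{theorem}
\label{t2}
Assume \eqref{L1} and that, for some constant $C_1$,
\begin{equation}
\label{L2}
\tag{\bf L2}
\min_{x\in S}\,\max_{z\neq x}\,\pi(\ms E^z)\;\le\;
C_1\,\min_{y\in S}\pi(\ms E^y)\;.
\end{equation}
Let $\nu_N$ be probability measures on $\ms E^{x_0}$ such that
\begin{equation}
\label{L4}
\tag{\bf L4}
\lim_{N\to\infty}\bb P_{\nu_N}\big[H_{\breve{\ms E}^{x_0}}\le T_N\big]
\;=\;0
\end{equation}
for some sequence $T^{\rm mix}_{x_0}\ll T_N\ll\theta_N$. Then the
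conclusion of Theorem \ref{t1} holds.
\end{theorem}

\begin{proposition}
\label{p2}
In the setting of Theorem \ref{t2}, suppose also that
\begin{equation}
\label{L4U}
\tag{\bf L4U}
\lim_{N\to\infty}\,\max_{x\in S}\,\sup_{\eta\in\ms E^x}
\bb P_\eta\big[H_{\breve{\ms E}^x}\le T'_N\big]\;=\;0
\end{equation}
for some sequence $T'_N\gg\max_x T^{\rm mix}_x$. Then the convergence
holds in the Skorohod topology.
\end{proposition}

\begin{remark}
\label{rem}
Theorem \ref{t2} corresponds to \cite[Theorem 2.4]{bl}, and
Proposition \ref{p2} to its combination with \cite[Lemma 2.5]{bl}.
There are two differences. First, we do not need the hypothesis
\begin{equation}
\label{flux}
\limsup_{N\to\infty}\,\theta_N
\sum_{\eta\in\ms E^x}\sum_{\xi\in\breve{\ms E}^x}
\pi_x(\eta)\,R^{\ms E}(\eta,\xi)\;<\;\infty
\end{equation}
made there. Second, the statements in \cite{bl} use the mixing time of
the reflected chain with rates $R_N$, while the coupling in their
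proofs requires the one with rates $R^{\ms E}$. The two chains
coincide if no excursion through $\Delta$ joins two distinct states of
the same well. In general Theorem \ref{t2} is false with the first
mixing time; see Section \ref{sec5}. This point does not affect
Theorem \ref{t1}, in which the gaps are those of \cite{bl}.
\end{remark}

\section{Convergence of the finite-dimensional distributions}
\label{sec3}

We first compare the semigroup of the trace process with the one
generated by $\mf L_N$.

\subsection{The energy estimate}

Scalar products, norms and variances refer to $L^2(\pi_{\ms E})$. Let
$L$ be the generator of the trace process in this space. It is
self-adjoint and non-positive. We identify functions on $S$ with
functions on $\ms E$ which are constant on each well. The orthogonal
projection on these functions is $Pf=\sum_xE_{\pi_x}[f]\,\mb 1_x$, and
we put $Q=I-P$.

For $u$ in the domain of $L$, by Fatou's lemma,
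\begin{equation*}
\begin{split}
\langle u,-Lu\rangle\;&=\;\lim_{t\downarrow0}\frac1{2t}\,
\bb E_{\pi_{\ms E}}\Big[\big\{u(\eta^{\ms E}(t))
-u(\eta^{\ms E}(0))\big\}^2\Big]\\
&\ge\;\frac12\sum_{\eta\neq\xi}\pi_{\ms E}(\eta)\,
R^{\ms E}(\eta,\xi)\,[u(\xi)-u(\eta)]^2\;.
\end{split}
\end{equation*}
Keep only the pairs lying in the same well, and use $R^{\ms E}\ge R_N$
and \eqref{gap}. This gives
\begin{equation}
\label{poincare}
\|Qu\|^2\;=\;\sum_{x\in S}\pi_{\ms E}(\ms E^x)\Var_{\pi_x}(u)
\;\le\;\mf g_{\mb r}^{-1}\,\langle u,-Lu\rangle\;.
\end{equation}

Introduce the bounded self-adjoint operators
\begin{equation*}
K\;=\;\gamma(\gamma-L)^{-1}\;=\;\int_0^\infty\gamma\, e^{-\gamma t}\,
e^{tL}\,dt\;,\qquad Y\;=\;LK\;=\;\gamma(K-I)\;.
\end{equation*}
The operator $Y$ is the Yosida approximation of $L$. Formula
\eqref{rates} says that
$r_N(x,y)=\gamma E_{\pi_x}[K\mb 1_y]=E_{\pi_x}[Y\mb 1_y]$ for
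$x\neq y$. Since $Y$ vanishes on constants,
\begin{equation}
\label{proj}
\mf L_NF\;=\;PYF\quad\text{for all } F:S\to\bb R\;.
\end{equation}

\begin{lemma}
\label{energy}
If $\gamma\le\mf g_{\mb r}$, then for all $F:S\to\bb R$ and $t>0$,
\begin{equation*}
\big\|e^{tL}F-e^{t\mf L_N}F\big\|\;\le\;
\Big\{\sqrt{\frac{\gamma}{2\,\mf g_{\mb r}}}+\frac1{\gamma t}\Big\}\,
\sqrt{\Var(F)}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Both semigroups preserve constants, so we may suppose that $F$ has
mean zero. We compare each of them with $e^{tY}$.

Let $D(f)=\langle f,-Yf\rangle$. With $u=Kf$ we have
$-Yf=-Lu=\gamma(f-u)$. Writing $f=u+(f-u)$, we get
\begin{equation}
\label{split}
D(f)\;=\;\langle u,-Lu\rangle\;+\;\gamma\,\|f-u\|^2\;.
\end{equation}
By \eqref{poincare}, and since $\|Qf\|^2\le2\|Qu\|^2+2\|f-u\|^2$ and
$\gamma\le\mf g_{\mb r}$,
\begin{equation}
\label{two}
\|QKf\|^2\;\le\;\mf g_{\mb r}^{-1}D(f)\;,\qquad
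\gamma\,\|Qf\|^2\;\le\;2D(f)\;.
\end{equation}

Put $F_t=e^{t\mf L_N}F$ and $w_t=e^{tY}F-F_t$. By \eqref{proj} and
since $QF_t=0$,
\begin{equation*}
\frac d{dt}\|F_t\|^2\;=\;-2D(F_t)\;,\qquad
\frac d{dt}w_t\;=\;Yw_t+QYF_t\;=\;Yw_t+\gamma\,QKF_t\;.
\end{equation*}
Hence, by \eqref{two},
\begin{equation*}
\begin{split}
\frac d{dt}\|w_t\|^2
\;&=\;-2D(w_t)+2\gamma\,\langle Qw_t,QKF_t\rangle\\
&\le\;-2D(w_t)+\gamma\,\|Qw_t\|^2+\gamma\,\|QKF_t\|^2\\
&\le\;\frac{\gamma}{\mf g_{\mb r}}\,D(F_t)
\;=\;-\frac{\gamma}{2\,\mf g_{\mb r}}\,\frac d{dt}\|F_t\|^2\;.
\end{split}
\end{equation*}
As $w_0=0$, we conclude that
$\|w_t\|^2\le\gamma\|F\|^2/(2\mf g_{\mb r})$.

It remains to see that $\|e^{tY}-e^{tL}\|\le1/(\gamma t)$. In the
spectral representation in which $-L$ is multiplication by
$\lambda\ge0$, the operator $-Y$ is multiplication by
$\gamma\lambda/(\gamma+\lambda)$. So $e^{tY}-e^{tL}$ is multiplication
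by $0$ where $\lambda=0$, and elsewhere by
\begin{equation*}
\phi(\lambda^{-1}+\gamma^{-1})-\phi(\lambda^{-1})\;,
\qquad\phi(s)=e^{-t/s}\;.
\end{equation*}
The bound follows because
$0\le\phi'(s)=t^{-1}(t/s)^2e^{-t/s}\le t^{-1}$.
\end{proof}

\subsection{The order process}
We now apply the lemma to the indicators of the wells.

\smallskip\noindent{\bf Proof of Proposition \ref{p1}.} Let
$h=d\nu_N/d\pi_{\ms E}$ and
\begin{equation*}
A_i=\{X^N_{t_j}=x_j\,,\,0\le j\le i\}\;,\qquad
v_i=e^{s_iL}\mb 1_{x_i}-e^{s_i\mf L_N}\mb 1_{x_i}\;.
\end{equation*}
The function $e^{s_i\mf L_N}\mb 1_{x_i}$ equals
$p^N_{s_i}(x_{i-1},x_i)$ on $\ms E^{x_{i-1}}$. By the Markov property
of the trace process at time $t_{i-1}$, and since $e^{tL}$ is a
contraction,
\begin{equation*}
\begin{split}
\big|\,\bb P_{\nu_N}[A_i]-\bb P_{\nu_N}[A_{i-1}]\,
p^N_{s_i}(x_{i-1},x_i)\,\big|
\;&=\;\big|\,\bb E_{\nu_N}\big[v_i(\eta^{\ms E}(t_{i-1}))\,;\,
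A_{i-1}\big]\,\big|\\
&\le\;\big\langle h,\,e^{t_{i-1}L}|v_i|\big\rangle
\;\le\;\|h\|\,\|v_i\|\;.
\end{split}
\end{equation*}
Now $\Var(\mb 1_x)=\pi_{\ms E}(\ms E^x)[1-\pi_{\ms E}(\ms E^x)]
\le\ms M_x$, so that $\|h\|^2\Var(\mb 1_x)\le C_0$ by \eqref{L2G}.
Lemma \ref{energy} therefore gives
\begin{equation*}
\|h\|\,\|v_i\|\;\le\;\sqrt{C_0}\,
\Big\{\sqrt{\frac{\gamma}{2\,\mf g_{\mb r}}}+\frac1{\gamma s_i}\Big\}\;.
\end{equation*}
Since $\bb P_{\nu_N}[A_0]=1$ and $0\le p^N\le1$, the proposition
follows by induction on $k$. \qed

\smallskip\noindent{\bf Proof of Theorem \ref{t1}.} We have
$X^N_0=x_0$. Given $0<t_1<\dots<t_k$, apply Proposition \ref{p1} at
the times $t_i\theta_N$. By \eqref{L1}, the error tends to $0$, and
the $\kappa\times\kappa$ matrix $\theta_N\mf L_N$ converges to the
generator $\mf L$ with rates $r(x,y)$. Hence
$p^N_{s\theta_N}=e^{s\theta_N\mf L_N}\to e^{s\mf L}$ for each $s>0$.
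\qed

\smallskip\noindent{\bf Proof of Theorem \ref{t2}.} Let $\ms E^z$ be a
well of largest measure. By \eqref{L2}, for all $x,y\in S$,
\begin{equation*}
\ms M_y\;\le\;1-\pi_{\ms E}(\ms E^z)\;\le\;
\kappa\,C_1\,\pi_{\ms E}(\ms E^x)\;.
\end{equation*}
As $\|d\pi_x/d\pi_{\ms E}\|^2=1/\pi_{\ms E}(\ms E^x)$, every $\pi_x$
satisfies \eqref{L2G} with $C_0=\kappa C_1$.

The trace process and its reflection at $\ms E^x$ have the same rates
inside $\ms E^x$, so they can be coupled to agree before
$H_{\breve{\ms E}^x}$. Thus, for any probability measure $\nu$ on
$\ms E^x$,
\begin{equation}
\label{couple}
\big\|\,\bb P_\nu[\eta^{\ms E}(T)\in\cdot\,]-\pi_x\,\big\|_{\rm TV}
\;\le\;\bb P_\nu\big[H_{\breve{\ms E}^x}\le T\big]+d_x(T)\;.
\end{equation}
Moreover $d_x(T)\le2^{-\lfloor T/T^{\rm mix}_x\rfloor}$ by
submultiplicativity \cite[Sections 4.4--4.5]{lpw}. For $x=x_0$,
$\nu=\nu_N$ and $T=T_N$, the right hand side of \eqref{couple} tends
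to $0$ by \eqref{L4}. By the Markov property at time $T_N$, for
$0<t_1<\dots<t_k$,
\begin{equation*}
\bb P_{\nu_N}\big[X^N_{t_i\theta_N}=x_i\,,\,1\le i\le k\big]\;=\;
\bb P_{\pi_{x_0}}\big[X^N_{t_i\theta_N-T_N}=x_i\,,\,1\le i\le k\big]
+o(1)\;.
\end{equation*}
Apply Proposition \ref{p1} at the times $t_i\theta_N-T_N$. Since
$T_N\ll\theta_N$, we conclude as in the previous proof. \qed

\section{Tightness}
\label{sec4}

\noindent{\bf Proof of Proposition \ref{p2}.} In view of Theorem
\ref{t2}, only tightness has to be shown. For processes with values in
a finite set, Aldous' criterion \cite[Theorem 16.10]{b} asks that the
probability of different values at times $\tau$ and $\tau+a$ vanish as
$N\to\infty$ and then $\delta\to0$, uniformly over $a\le\delta$ and
over stopping times $\tau$ bounded by a given constant. By the strong
Markov property of the trace process, it suffices that, for each
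$x\in S$,
\begin{equation}
\label{aldous}
\lim_{\delta\to0}\,\limsup_{N\to\infty}\,\sup_{s\le\delta\theta_N}\,
\sup_{\eta\in\ms E^x}\bb P_\eta[X^N_s\neq x]\;=\;0\;.
\end{equation}
For $s\le T'_N$ this probability is $o(1)$ by \eqref{L4U}. For
$T'_N<s\le\delta\theta_N$, by \eqref{couple} and \eqref{L4U},
uniformly in $s$ and $\eta$,
\begin{equation*}
\bb P_\eta[X^N_s\neq x]\;\le\;\bb P_{\pi_x}[X^N_{s-T'_N}\neq x]+o(1)
\;\le\;\bb P_{\pi_x}[X^N_{\delta\theta_N}\neq x]+o(1)\;.
\end{equation*}
The second inequality holds because
$\bb P_{\pi_x}[X^N_t=x]=\|e^{tL/2}\mb 1_x\|^2/\pi_{\ms E}(\ms E^x)$ is
non-increasing in $t$. By Theorem \ref{t1} for the initial law
$\pi_x$, the last probability converges to $1-e^{\delta\mf L}(x,x)$,
which proves \eqref{aldous}. \qed

\section{An example}
\label{sec5}

We justify the claim made in Remark \ref{rem}: even under
\eqref{flux}, Theorem \ref{t2} fails if the mixing time is computed
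with the rates $R_N$. Nothing above depends on this section.

For $N\ge2$, let $E_N=\{0,1,\dots,3N+1\}$, $\Delta=\{3,6,\dots,3N\}$
and $\ms E^2=\{3N+1\}$, and let $\ms E^1$ consist of the other states.
Take $\pi(j)$ proportional to $N^{5j}$ for $j\ge1$, and
$\pi(0)=\pi(3N+1)$. For $1\le j\le3N$, the forward rates are
\begin{equation*}
\begin{cases}
R_N(j,j+1)=N^2\;,\quad R_N(j,0)=1 & \text{if } j\equiv2\pmod 3\;,\\
R_N(j,j+1)=1 & \text{otherwise}\;.
\end{cases}
\end{equation*}
The reverse jumps have the rates given by detailed balance, and there
are no other jumps. From any state, the reverse jumps have total rate
at most $N^{-3}$. Set $T_N=\sqrt N$, $\gamma_N=1/N$ and
$\theta_N=N^2$.

The chain $\eta(t)$ reflected at $\ms E^1$ is irreducible. Unless it
makes a reverse jump, it reaches $0$ in at most two jumps of rate $1$
and stays there. Its mixing time is therefore bounded, and $\mf g_1$
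is bounded away from $0$. Since $\ms E^2$ is a singleton,
$\mf g_2=\infty$. The state $3N+1$ is left at rate $N^{-5}$, so
$r_N(2,1)$ and the sum in \eqref{flux} for $x=2$ are at most $N^{-5}$.
By reversibility and because $\pi(\ms E^1)\ge\pi(\ms E^2)$, the same
bounds hold with the wells exchanged. Thus \eqref{flux} holds, and
\eqref{L1} holds with $r=0$. Condition \eqref{L2} is automatic for two
wells.

Start the chain from the state $1$. With probability $1-O(1/N)$ it
visits $1,2,\dots,3N+1$ in this order, with no other jump. On this
event the time it spends in $\ms E^1$ on the way is a sum of
independent exponential variables, $N$ of mean $1+o(1)$ and $N$ of
mean at most $N^{-2}$. Hence, for the trace process,
$H_{\ms E^2}/N\to1$ in probability, and \eqref{L4} holds. The chain
then stays at $3N+1$ for an exponential time of mean $N^5$, so that
$\bb P_1[X^N_{\theta_N}=2]\to1$. The chain on $S$ with rates $r=0$,
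however, never leaves $1$.

\end{document}
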